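# Leading Nucleon Axial Form Factors beyond Lowest Order

Claude

*Autonomous unpublished manuscript*

**Abstract.** From two loops on, soft spectator scattering spoils the collinear factorization of the leading nucleon form factors. We show that it cancels in the difference between a flavor nonsinglet axial form factor and the corresponding magnetic one. The derivation holds to all orders in $\alpha_s$ under the standard assumptions of soft-collinear effective theory. At large momentum transfer, the isovector and octet axial form factors therefore equal $G_M^p-G_M^n$ and $3(G_M^p+G_M^n)$, plus convergent integrals over the leading twist distribution amplitude. We obtain these integrals, and hence both axial form factors, at next-to-leading order, using an all-order identity that fixes them from the published Dirac coefficients. At lowest order the isovector difference is a sum of two squares. We compare with data and correct two discrepancies in the lowest order result of Sachs and Sturm.

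## I. Introduction

The hard scattering description of nucleon form factors goes back to [1–3]. It was applied to the isovector and isoscalar axial currents in [4]. Sachs and Sturm [5] calculated all four leading form factors at order $\alpha_s^2$ for distribution amplitudes of quadratic shape. The Dirac form factors were later brought to next-to-leading order (NLO) in [6] and [7]. This was followed by the two-loop evolution kernel [8] and by the $\Sigma$ hyperon form factors [9]. To our knowledge, the hard scattering axial form factors have remained at lowest order. In light-cone sum rules, which describe the soft contribution, the NLO axial result was obtained by adapting the vector calculation [10].

A further problem appears at order $\alpha_s^4$. Configurations with two soft spectator quarks contribute at the leading power $Q^{-4}$ and produce logarithms that the renormalization group does not predict [11,12]. They were formulated in soft-collinear effective theory in [13,14]. It was argued in [15] that they make the convolution integrals for the Dirac form factor diverge at the endpoints.

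Heavy meson decays suggest a way around this problem. There the soft overlap cancels in certain combinations of form factors [16], and the remainder factorizes [17]. We carry this idea over to the nucleon, with a power counting modeled on [17]. The physical reason for the cancellation is familiar: a quark that carries almost all of the nucleon momentum also carries its helicity [18]. This is implicit in the leading operator of [13,14]. We add the classification of all leading regions, the resulting factorization formula for the axial–magnetic differences, and its NLO coefficients.

Section II defines the differences and states the result, which is derived in Section III. Section IV turns to data, and Section V to the discrepancies with [5]. The power counting, the diagram classification and the numerical input are given in three appendices.

## II. General Construction of the Form Factor Differences

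We use three light flavors and exact isospin symmetry. Let $\lambda$ be a traceless diagonal flavor matrix. In the Breit frame, with both protons of positive helicity, the transverse current components satisfy

$$
\begin{aligned}
\langle p(P')|\bar\psi\lambda\gamma_\perp^\mu\psi|p(P)\rangle&=G_M\,\bar N(P')\gamma_\perp^\mu N(P),\\
\langle p(P')|\bar\psi\lambda\gamma_\perp^\mu\gamma_5\psi|p(P)\rangle&=\rho\,G_A\,\bar N(P')\gamma_\perp^\mu N(P),
\end{aligned}
\tag{1}
$$

where $\rho=\sqrt{1+4m_N^2/Q^2}$. The difference $\Delta=\rho G_A-G_M$ thus measures the left-handed current,

$$
\langle p(P')|\bar\psi_L\lambda\gamma_\perp^\mu\psi_L|p(P)\rangle=-\tfrac12\Delta\,\bar N(P')\gamma_\perp^\mu N(P).
\tag{2}
$$

We need the isovector case $\lambda=\mathrm{diag}(1,-1,0)$ and the octet case $\lambda=\mathrm{diag}(1,1,-2)$. For these, $G_M^v=G_M^p-G_M^n$ and $G_M^8=3(G_M^p+G_M^n)$. At order $\alpha_s^2$, $G_A^8$ equals the isoscalar form factor $G_A^s$ of [5].

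The leading twist distribution amplitude is defined as in [6,19],

$$
\langle0|\epsilon^{ijk}\big(u^{\uparrow T}_i(z_1n)\,C\not n\,u^\downarrow_j(z_2n)\big)\not n\,d^\uparrow_k(z_3n)|p^\uparrow\rangle
=-\tfrac12f_N\,(P\cdot n)\not nN^\uparrow\!\int[dx]\,e^{-iP\cdot n\sum x_iz_i}\varphi(x).
\tag{3}
$$

Here $[dx]=dx_1dx_2dx_3\,\delta(1-\sum x_i)$ and $\int[dx]\varphi=1$. Up to a phase, (3) amounts to replacing the proton by

$$
\frac{f_N}{4\sqrt6}\int\frac{[dx]\,\varphi(x)}{\sqrt{x_1x_2x_3}}\Big(|u^\uparrow u^\downarrow d^\uparrow\rangle-|u^\uparrow d^\downarrow u^\uparrow\rangle\Big),
\tag{4}
$$

with color wave function $\epsilon^{ijk}/\sqrt6$. The prefactor follows from $|u_\uparrow^TC\not n\,u_\downarrow|=2P\cdot n$, and the second term follows from isospin. We write $\varphi=\varphi_++\varphi_-$, where $\varphi_\pm$ is even or odd under $x_1\leftrightarrow x_3$.

In the hard kernel, every open quark line conserves flavor and chirality. Diagrams with the current on a closed loop vanish because $\mathrm{Tr}\,\lambda=0$. Let $H$ and $K$ be the sums of all diagrams with the vector current on line 1 and on line 2, including the prefactors in (4). Lines 1 and 3 have the same chirality, and gluons do not distinguish flavors. Hence the kernel for line 3 is the mirror image of $H$ under $1\leftrightarrow3$, and $K$ is its own mirror image. For the axial current, $K$ changes sign and $H$ does not.

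These statements hold at every order. They survive renormalization in the Kränkl–Manashov scheme [20] with an anticommuting $\gamma_5$, because its counterterms are flavor blind and contain an even number of Dirac matrices on each line.

With $\langle\varphi|K|\varphi'\rangle=\int[dx][dy]\,\varphi(y)K(x,y)\varphi'(x)$, define

$$
A_\pm=\langle\varphi_\pm|H|\varphi_\pm\rangle,\qquad
B_\pm=\langle\varphi_\pm|K|\varphi_\pm\rangle,\qquad
M=\langle\varphi_+|H|\varphi_-\rangle+\langle\varphi_-|H|\varphi_+\rangle .
\tag{5}
$$

The two terms of (4) do not interfere. The second involves only $\varphi_+$ and has two equal contractions. The hard contributions of the four chiral currents are therefore

$$
\begin{aligned}
u_R&=5A_++A_-+M,&\qquad u_L&=B_++B_-,\\
d_R&=A_++A_--M,& d_L&=2B_+ .
\end{aligned}
\tag{6}
$$

Our main result is that the hard contribution to (2) is the entire leading power:

$$
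\boxed{
\begin{aligned}
\rho\,G_A^v&=G_M^p-G_M^n+2(B_+-B_-)+O(Q^{-6}),\\
\rho\,G_A^8&=3(G_M^p+G_M^n)-2(3B_++B_-)+O(Q^{-6}).
\end{aligned}}
\tag{7}
$$

Here $G_M^{p,n}$ are the complete physical form factors, soft contributions included. Powers of $Q$ are counted up to logarithms. The integrals $B_\pm$ have no endpoint divergences, and they are given at NLO in (17) and Table I.

## III. Calculation of the Form Factor Differences

### A. Cancellation of the Soft Spectator Term

Appendix A shows, under the assumptions listed there, that no momentum region contributes more than $Q^{-4}$. It also restricts the hard subgraph of any region that reaches this power. Apart from Wilson lines, its external lines are $\nu$ incoming quarks along $P$ and $\nu$ outgoing quarks along $P'$, with $\nu=1,2$ or $3$. No antiquarks, transverse gluons, transverse derivatives, masses or soft fields are attached. The other $3-\nu$ quarks are soft spectators.

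Let $\nu_R$ of the incoming quarks be right-handed and $\nu_L$ left-handed. The hard subgraph is massless, so the outgoing quarks have the same chiralities. They move in the opposite direction, so the angular momentum along $P$ changes by $-(\nu_R-\nu_L)$.

The current component that connects the two protons changes this angular momentum by $-1$. The hard coefficient is invariant under rotations about the axis, which requires $\nu_R-\nu_L=1$. Only two cases remain:

$$
(\nu_R,\nu_L)=(1,0)\qquad\text{or}\qquad(\nu_R,\nu_L)=(2,1).
\tag{8}
$$

The first case is the soft spectator term of [11–15]. Its hard subgraph has a single open line, which is right-handed. The current in (2) cannot attach to this line. It cannot attach to a closed loop either, since $\mathrm{Tr}\,\lambda=0$. The coefficient of this term in $\Delta$ therefore vanishes at every order. This happens at the hard scale, so it does not require the intermediate scale $Q\Lambda$ to be perturbative, where $\Lambda$ is the hadronic scale.

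In the second case there are no soft quarks. The soft Wilson lines cancel, because three of them acting on $\epsilon^{ijk}$ give a unit determinant. What remains is the convolution of two distribution amplitudes with $K$. Equations (2) and (6) then give (7).

An endpoint divergence of this convolution would have to cancel against another region of at least the same power, since the full matrix element does not depend on the regulator that separates the regions. No such region contributes to $\Delta$. Hence $B_\pm$ are finite, and all logarithms of $Q$ in them come from the running coupling and the evolution of $f_N\varphi$.

### B. Sample Diagram Evaluation

At order $\alpha_s^2$, only two mirror diagrams contribute to $K$ (Appendix B). In the first, line 2 exchanges a gluon with line 1, then meets the current, and then exchanges a gluon with line 3.

We take $u_\downarrow$ to be the charge conjugate of $u_\uparrow$ and set $J^\mu=\bar u_\uparrow(P')\gamma^\mu u_\uparrow(P)$. This vector is transverse and obeys

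$$
J^2=0,\qquad J\cdot J^*=-2Q^2,\qquad \bar u_\downarrow(P')\gamma^\mu u_\downarrow(P)=J^{*\mu}.
$$

With $\bar x=1-x$, the internal quark momenta are $k=\bar x_3P-y_1P'$ and $k'=\bar y_1P'-x_3P$. The square roots in (4) cancel the momentum fractions in the spinors. Lines 1 and 3 each supply a factor $J$, so the numerator is

$$
\bar u_\downarrow(P')\not J\not k'\gamma_\perp^\mu\not k\not J\,u_\downarrow(P)
=-x_3y_1Q^2\,\bar u_\downarrow(P')\not J\gamma_\perp^\mu\not J\,u_\downarrow(P)
=4x_3y_1Q^4J^\mu .
\tag{9}
$$

The four propagator denominators multiply to $Q^8(\bar x_3y_1)(x_3\bar y_1)(x_1y_1)(x_3y_3)$. The color factor is $4/9$, and (4) supplies $f_N^2/96$. Adding the mirror diagram, we recover the kernel of [1,3],

$$
K^{(0)}=\frac{(4\pi\alpha_s)^2f_N^2}{54\,Q^4}\big[w_3(x)w_1(y)+w_1(x)w_3(y)\big],
\qquad w_j(x)=\frac1{x_1x_3\bar x_j}.
\tag{10}
$$

This kernel provides a check of Section III A. According to [15], $\varphi$ may vanish only like $\varepsilon$ when two fractions are of order $\varepsilon$, where the measure is $\varepsilon\,d\varepsilon$. The kernel $H$ contains terms such as $1/(x_3\bar x_1^2)\sim\varepsilon^{-3}$, which then give a logarithmic divergence. The weights $w_j$ grow at most like $\varepsilon^{-2}$ in all three corners, so their integrals converge.

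Define

$$
\mathcal N=\frac{100}{3}\frac{(4\pi\alpha_s)^2f_N^2}{Q^4},\qquad
I_j=\frac1{30}\int[dx]\,w_j\varphi,\qquad
I_\pm=\frac{I_1\pm I_3}{2}.
\tag{11}
$$

Then $B_\pm=\pm\mathcal NI_\pm^2$ at lowest order, and

$$
\Delta^v=\mathcal N\,(I_1^2+I_3^2),\qquad
\Delta^8=-\mathcal N\,(I_1^2+4I_1I_3+I_3^2).
\tag{12}
$$

For every real distribution amplitude, the lowest order result therefore satisfies

$$
\rho\,G_A^v\ge G_M^p-G_M^n,\qquad -3\Delta^v\le\Delta^8\le\Delta^v .
\tag{13}
$$

The two bounds on $\Delta^8$ are attained at $I_-=0$ and at $I_+=0$.

### C. Results for the Form Factors

The NLO terms need no new loop integral. Write the hard part of the proton Dirac form factor as $e_uU[\varphi]+e_dD[\varphi]$, where $U=u_R+u_L$ and $D=d_R+d_L$. Evaluating (6) on $\varphi_+$ and on $\varphi_-$ separately gives, at every order,

$$
B_+=\frac{5D[\varphi_+]-U[\varphi_+]}{9},\qquad B_-=U[\varphi_-]-D[\varphi_-].
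\tag{14}
$$

Thus the Dirac kernels determine $B_\pm$ for any distribution amplitude.

We expand $\varphi=120x_1x_2x_3\sum_\alpha a_\alpha\mathcal P_\alpha$, with $a_{00}=\mathcal P_{00}=1$ and the polynomials of [21]:

$$
\begin{aligned}
\mathcal P_{10}&=21(x_1-x_3),\qquad \mathcal P_{11}=7(x_1-2x_2+x_3),\\
\mathcal P_{20}&=\tfrac{63}{10}\big[3(x_1-x_3)^2-3x_2(x_1+x_3)+2x_2^2\big],\\
\mathcal P_{21}&=\tfrac{63}{2}(x_1-3x_2+x_3)(x_1-x_3),\\
\mathcal P_{22}&=\tfrac95\big[x_1^2+9x_2(x_1+x_3)-12x_1x_3-6x_2^2+x_3^2\big].
\end{aligned}
\tag{15}
$$

They span the same six-dimensional space as the ansatz of [5]. The polynomials $\mathcal P_{10}$ and $\mathcal P_{21}$ are odd, and the others are even.

In the Kränkl–Manashov scheme, with $\mu_R=\mu_F=\mu$ and $L=\ln(\mu^2/Q^2)$, the result of [6] is

$$
U=\mathcal N\sum_{\alpha,\beta}a_\alpha a_\beta\,u_{\alpha\beta}\Big[1+\frac{\alpha_s}{\pi}\big(\gamma_{\alpha\beta}L+r^u_{\alpha\beta}\big)\Big],
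\tag{16}
$$

and likewise for $D$ with $d_{\alpha\beta}$ and $r^d_{\alpha\beta}$. The matrices are symmetric and are listed in Appendix C. Inserting them into (14) gives

$$
B_\pm=\mathcal N\sum_{\alpha,\beta\ \text{of parity}\ \pm}a_\alpha a_\beta
\Big[b^{(0)}_{\alpha\beta}+\frac{\alpha_s}{\pi}\Big(\gamma_{\alpha\beta}\,b^{(0)}_{\alpha\beta}L+b^{(1)}_{\alpha\beta}\Big)\Big].
\tag{17}
$$

**Table I.** The symmetric matrices in (17). Rounding of the input affects the last two values of $b^{(1)}$ by up to $0.2$, and the others by less than $0.03$.

| $\alpha,\beta$ | parity | $b^{(0)}$ | $b^{(1)}$ |
|---|---|---|---|
| 00, 00 | + | $1$ | $17.730$ |
| 00, 11 | + | $-7/3$ | $-47.650$ |
| 00, 20 | + | $21/10$ | $48.24$ |
| 00, 22 | + | $-3/10$ | $-7.30$ |
| 11, 11 | + | $49/9$ | $136.68$ |
| 11, 20 | + | $-49/10$ | $-129.5$ |
| 11, 22 | + | $7/10$ | $21.61$ |
| 20, 20 | + | $441/100$ | $126.3$ |
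| 20, 22 | + | $-63/100$ | $-20.40$ |
| 22, 22 | + | $9/100$ | $3.14$ |
| 10, 10 | − | $-49/9$ | $-70.52$ |
| 10, 21 | − | $0$ | $-35.8$ |
| 21, 21 | − | $0$ | $3.5$ |

The reduction passes three checks.

1. Direct integration of (11) gives $I_+=1-\frac73a_{11}+\frac{21}{10}a_{20}-\frac3{10}a_{22}$ and $I_-=\frac73a_{10}$. Then $\pm I_\pm^2$ reproduces all thirteen values of $b^{(0)}$.

2. Equation (6) requires the mixed-parity entries of $U$ and $D$ to be opposite. All eight such entries in [6] obey this, both at lowest order and at NLO.

3. The $\beta_0$ term can be calculated directly. Each gluon of virtuality $-\ell^2$ acquires a factor $1+\frac{\alpha_s\beta_0}{4\pi}\big(\ln\frac{\mu^2}{\ell^2}+\frac53\big)$. For the asymptotic amplitude, $-\ln(x_1x_3)$ averages to $7/2$ with weight $w_j\varphi$. The coefficient of $\alpha_s\beta_0/4\pi$ at $\mu=Q$ is therefore $7+\frac{10}3=\frac{31}3$. Applying (14) to Eq. (17) of [7] gives $\big(10\cdot\frac{65}6-\frac{46}3\big)/9=\frac{31}3$.

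Adding (16) and (17) according to (7) gives the hard scattering axial form factors at NLO. For the asymptotic amplitude they are

$$
G_A^v=\mathcal N\Big[1+\frac{\alpha_s}{\pi}\Big(\frac{29}6L+21.15\Big)\Big],\qquad
G_A^8=-3\mathcal N\Big[1+\frac{\alpha_s}{\pi}\Big(\frac{29}6L+16.02\Big)\Big].
\tag{18}
$$

Equation (7) also implies the all-order sum rule

$$
\rho\,(3G_A^v+G_A^8)=6\,G_M^p-8B_-+O(Q^{-6}).
\tag{19}
$$

Its only leading power correction, $-8B_-$, is quadratic in the odd part of the distribution amplitude.

## IV. Comparison with Experimental Data

In (7), the measured magnetic form factors account for most of $G_A^v$. As an illustration, take the asymptotic shape, $f_N=5.3\cdot10^{-3}\,\mathrm{GeV}^2$ as in [5], $\mu=Q$ and $\alpha_s=0.25$. Then $Q^4\Delta^v$ is $0.018\,\mathrm{GeV}^4$ at lowest order and $0.045\,\mathrm{GeV}^4$ at NLO. The corresponding values of $Q^4\Delta^8$ are $-0.055\,\mathrm{GeV}^4$ and $-0.13\,\mathrm{GeV}^4$.

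The NLO correction is large, as it is for the Dirac form factors. It is dominated by the running coupling term, which contributes $31\beta_0/12=23.25$ to $b^{(1)}_{00,00}=17.73$.

The averaged data quoted in [5] are $Q^4G_M^p=(1.0\pm0.1)\,\mathrm{GeV}^4$ and $Q^4G_M^n=-(0.5\pm0.1)\,\mathrm{GeV}^4$. They lead to

$$
Q^4\rho\,G_A^v=(1.54\pm0.14)\,\mathrm{GeV}^4,\qquad Q^4\rho\,G_A^8=(1.4\pm0.4)\,\mathrm{GeV}^4,
\tag{20}
$$

with experimental errors only. At $Q^2=10\,\mathrm{GeV}^2$ one has $\rho=1.16$, so $Q^4G_A^v\approx1.3\,\mathrm{GeV}^4$. This is compatible with the value $(1.5\pm0.2)\,\mathrm{GeV}^4$ extrapolated from neutrino data in [5]. The deviation of $\rho$ from one shows that power corrections can exceed the hard term at this momentum transfer. The comparison thus tests the cancellation of the soft term, but not yet the NLO coefficient.

The isovector difference is also small for non-asymptotic shapes. For the five models of [5], the tabulated values of $G_A^v-G_M^v$ are $(0.03,0.04,0.11,0.07,0.11)$, in units in which $G_M^v$ is $(1.72,1.27,2.39,1.97,1.69)$. The correction (24) below at most doubles their ratios. Hence $0\le\Delta^v/G_M^v\le0.15$ at lowest order for all five models.

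## V. Discussion of Two Lowest Order Discrepancies

Sachs and Sturm write $Q^4G=(4\pi\alpha_s)^2f_N^2X$ and use

$$
\varphi=120x_1x_2x_3\,(c_1+c_2x_1+c_3x_3+c_4x_1^2+c_5x_3^2+c_6x_1x_3).
$$

A monomial $x_1^ax_3^b$ in the bracket contributes $4\,a!\,b!/[(b+2)(a+b+2)!]$ to $I_1$. Therefore

$$
I_1=c_1+\frac{c_2}3+\frac{2c_3}9+\frac{c_4}6+\frac{c_5}{12}+\frac{c_6}{18},
\tag{21}
$$

and $I_3$ follows from $c_2\leftrightarrow c_3$, $c_4\leftrightarrow c_5$. Their four coefficient lists combine, in all 21 entries, into

$$
X_A^v-X_M^p+X_M^n=\tfrac{25}3\,(I_1^2+3I_3^2),
\tag{22}
$$

$$
X_A^s-3(X_M^p+X_M^n)=-\tfrac{50}3\,(I_1^2+4I_1I_3+I_3^2).
\tag{23}
$$

The first discrepancy is the overall normalization. Equation (23) is half of our result (12). Similarly, their asymptotic neutron coefficient is $50/3$, whereas (6) and (10) give $100/3$. Our value follows from the operator definition (3) with the color normalization $1/\sqrt6$, and it agrees with both [6] and [7]. The color normalization discussed in [5] therefore does not account for the smaller value.

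The second discrepancy is that (22) is not symmetric in $I_1$ and $I_3$, although $K$ is mirror symmetric. It can be traced to the last $G_A^v$ diagram in Appendix C of [5], which is proportional to $I_3^2$. That work reduces the number of diagrams by interchanging the two nucleons. For a flavor diagonal current, this interchange maps the two diagrams in (10) onto each other.

In the transition $p\to n$, however, the final amplitude enters with $y_1\leftrightarrow y_3$. Each diagram is then mapped onto itself, and the two give $I_1^2$ and $I_3^2$. Doubling one of them misses the other. In the normalization of [5], the required correction is

$$
X_A^v\ \longrightarrow\ X_A^v+\tfrac{25}3\,(I_1^2-I_3^2).
\tag{24}
$$

After this correction and an overall factor of two, (22) and (23) agree with (12).

## VI. Conclusion

At leading power, the nonsinglet axial form factors differ from the magnetic ones only through the current of the quark whose helicity is opposite to that of the nucleon. This current receives no soft spectator contribution, so the differences factorize. We obtained them at NLO from the Dirac coefficients.

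The all-order statement rests on the effective theory assumptions of Appendix A. The identities (14) and the NLO coefficients do not depend on those assumptions. We have not calculated the $Q^{-6}$ terms. Nor have we calculated the closed-loop contribution that distinguishes the $u+d$ current from the octet current at order $\alpha_s^3$.

## Appendix A: Regions

Write momenta as $(k^+,k^-,k_\perp)$, with $P^+\sim P'^-\sim Q$. We make the assumptions that are standard in this framework [13,17]:

- At each order, the expansion is generated by hard modes, hard-collinear modes $(Q,\Lambda,\sqrt{Q\Lambda})$, collinear modes $(Q,\Lambda^2/Q,\Lambda)$, their counterparts along $P'$, and soft modes $(\Lambda,\Lambda,\Lambda)$. Overlaps are separated by an analytic regulator.
- Once the hard and hard-collinear modes are removed, the two collinear sectors and the soft sector decouple.
- Their matrix elements scale according to dimension and boost weight, up to logarithms.

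On the incoming side, define twist as dimension minus boost weight. Plus components have twist 0. Transverse components, masses and the large component of a quark field have twist 1. Minus components and the small component of a quark field have twist 2. Boost invariance and dimensional analysis imply that matching conserves twist.

**Hard modes.** Removing these turns the current into a sum of terms $C\otimes O\,O'O_H$. The operator $O$ is a product of gauge invariant hard-collinear fields along $P$. It has twist $\tau$ and contains $\nu$ quark or antiquark fields. The coefficient $C$ is nonpolynomial only in the large momentum components, so $\tau\ge\nu$. Also $\tau\ge1$, because the large momentum must enter the vertex. The operator $O'$ is the counterpart along $P'$.

The factor $O_H$ collects the soft fields, soft derivatives and masses attached directly to the hard vertex. Its dimension satisfies $d_H\ge0$, with equality only if it is trivial.

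**Hard-collinear modes.** The two directions can be treated separately. On the incoming side, $O\to\mathcal J\otimes O_cO_s$, where $O_c$ is a collinear operator of twist $t$. Apart from Wilson lines, the soft operator $O_s$ contains:

- $N_1$ quark fields of twist 1 and $N_2$ quark fields of twist 2;
- $N_\perp$ transverse gluon fields, transverse derivatives or masses;
- $N_0$ plus components of gluon fields or derivatives.

Hard-collinear propagators are expanded in the soft $k^+$ and $k_\perp$, so these numbers are nonnegative. Only the soft $k^-$ remain in denominators. Up to logarithms, $\mathcal J$ is homogeneous in them, of some degree $-m$.

Twist conservation and the dimension $d$ of the soft factor, including these inverse momenta, read

$$
\tau=t+N_1+2N_2+N_\perp-2m,\qquad d=\tfrac32(N_1+N_2)+N_\perp+N_0-m.
\tag{A1}
$$

The matrix element $\langle0|O_c|p\rangle$ equals $\Lambda^{t-1}$ times a power of $P^+$. Eliminating $m$, we find that the incoming side supplies $\Lambda^\kappa$, with

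$$
\kappa=t-1+d=\tfrac12\big(t+\tau+N_2+2N_1+N_\perp+2N_0\big)-1.
\tag{A2}
$$

The outgoing side supplies $\Lambda^{\kappa'}$ in the same way. The only other scale is $Q$, so the contribution to a form factor is of order $(\Lambda/Q)^{\kappa+\kappa'+d_H}$.

**Leading terms.** The operator $O_c$ must annihilate three quarks, so $t\ge3$. Quark number conservation in the hard-collinear sector requires $\nu+N_1+N_2\ge3$. Together with $\tau\ge\nu$, this gives $\kappa\ge2$. Equality holds only if

$$
t=3,\qquad N_1=N_\perp=N_0=0,\qquad \tau=\nu=3-N_2 .
\tag{A3}
$$

In that case $O$ annihilates $\nu\ge1$ quarks and contains nothing else. The power $Q^{-4}$ requires (A3) on both sides and $d_H=0$. Quark number conservation at the hard vertex then gives $\nu'=\nu$. This is the statement used in Section III A.

As a check, $\nu=1$ gives $m=3$ in (A1). This is the degree of the jet functions calculated explicitly in [15].

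**Corrections.** Feynman integrands are rational, so $C$ and the jet functions have integer degree in $P^+$ and $P'^-$, up to logarithms. Each collinear matrix element has half-integer degree. After the spinor factor $\sqrt{P^+P'^-}$ is removed, boost invariance leaves integer powers of $P^+P'^-\simeq Q^2$. The first correction is therefore of order $Q^{-6}$.

## Appendix B: Diagrams

We classify the lowest order diagrams with the current on line 2, in Feynman gauge. All internal momenta are combinations of $P$ and $P'$, so the quark propagators anticommute with $\not J$ and with $\gamma_\perp$.

*A three-gluon vertex.* The color tensor $\epsilon^{ijk}\epsilon^{lmn}t^a_{il}t^b_{jm}t^c_{kn}$ is symmetric in $a,b,c$. These diagrams vanish.

*Both gluons end on line 2.* Lines 1 and 3 each supply a factor $\not J$. If the gluon vertices are adjacent, the diagram contains $\not J\not J=0$. The current must therefore lie between them, which leaves the two diagrams in (10).

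*One gluon joins lines 1 and 3.* One of these lines supplies $J$. The other contains $\bar u_\uparrow(P')\gamma^\alpha\not k\not J\,u_\uparrow(P)$, or the reverse ordering.

For transverse $\alpha$, we move the $\not P$ part of $\not k$ to the right and the $\not P'$ part to the left, and both vanish by the Dirac equation. For longitudinal $\alpha$, the product $\gamma^\alpha\not k$ commutes with $\not J$ and maps $u_\uparrow(P)$ to a multiple of itself. The result is then proportional to $J^2=0$. The reverse ordering vanishes in the same way.

## Appendix C: Coefficients

The logarithms in (16) have coefficients $\gamma_{\alpha\beta}=\beta_0/2+(\gamma_\alpha+\gamma_\beta)/3$, with $\beta_0=9$ and

$$
(\gamma_{00},\gamma_{10},\gamma_{11},\gamma_{20},\gamma_{21},\gamma_{22})=\big(\tfrac12,\tfrac{13}6,\tfrac52,\tfrac{19}6,\tfrac{23}6,4\big).
$$

The equal-parity entries below are taken from Table I of [6], where they are called $c_0,c_2,d_0,d_2$.

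| $\alpha,\beta$ | $u$ | $r^u$ | $d$ | $r^d$ |
|---|---|---|---|---|
| 00, 00 | 1 | 22.001 | 2 | 18.157 |
| 00, 11 | 7/2 | 29.699 | −7/2 | 18.566 |
| 00, 20 | 21.35 | 26.952 | 8.05 | 25.082 |
| 00, 22 | 3.2 | 27.963 | 0.1 | 47.505 |
| 11, 11 | 539/9 | 27.617 | 196/9 | 26.486 |
| 11, 20 | 93.1 | 32.942 | 9.8 | 38.805 |
| 11, 22 | 427/60 | 40.486 | 161/60 | 35.971 |
| 20, 20 | 234.71 | 35.077 | 54.88 | 34.146 |
| 20, 22 | 30.345 | 36.568 | 4.935 | 37.529 |
| 22, 22 | 7.79 | 35.348 | 1.72 | 35.302 |
| 10, 10 | 1519/9 | 29.453 | 1568/9 | 28.937 |
| 10, 21 | 159.25 | 33.344 | 159.25 | 33.569 |
| 21, 21 | 159.25 | 38.254 | 159.25 | 38.232 |

By (14), $b^{(1)}=(5d\,r^d-u\,r^u)/9$ in the even sector and $b^{(1)}=u\,r^u-d\,r^d$ in the odd sector. For amplitudes of linear shape, the analytic expressions in Appendix B of [6] give

$$
\begin{aligned}
b^{(1)}_{00,00}&=\tfrac{107}{9}\zeta_5-\tfrac{2131}{180}\zeta_3+\tfrac{589}{30},\\
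b^{(1)}_{00,11}&=-\tfrac7{18}\Big(110\,\zeta_5-\tfrac{283}{3}\zeta_3+\tfrac{4387}{36}\Big),\\
b^{(1)}_{11,11}&=\tfrac{49}{81}\Big(-1467\,\zeta_5+\tfrac{127401}{140}\zeta_3+\tfrac{2194861}{3360}\Big),\\
b^{(1)}_{10,10}&=\tfrac{49}{9}\Big(-\tfrac{33507}{7}\zeta_5+\tfrac{436691}{140}\zeta_3+\tfrac{12106517}{10080}\Big).
\end{aligned}
$$

Table I uses these exact values for the four corresponding entries.
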